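\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath,bm}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rk}[Th]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bsig}{{\bm{\sigma}}}

\title{The tensor Harish-Chandra--Itzykson--Zuber integral\\ beyond perturbation theory}
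\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the exponential asymptotics of the tensor Harish-Chandra--Itzykson--Zuber (HCIZ) integral at real couplings which are not assumed to be small. Let $A$ be any state and $B$ any bounded observable on $(\bC^N)^{\otimes D}$. For every coupling $1\ll t\ll N^2$, the logarithm of the integral is given, up to $o(t)$, by an explicit variational formula over Gaussian matrices. The proof shows that Wick's formula holds approximately for arbitrary distributions of thin matrices, after a conditioning that reveals little information. For $t$ of order $N^2$, when $B$ is a tensor product and the two-body marginals of $A$ have small purity, the integral reduces to $D$ ordinary HCIZ integrals with self-consistent sources. This gives a tensor version of the Guionnet--Zeitouni theorem: for such $B$, convergence of the normalized trace invariants of a bounded tensor implies convergence of the free energy at every real coupling. For general $B$ the last statement is false.
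\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The problem.} Collins, Gurau and Lionni \cite{CGL1} introduced the tensor HCIZ integral
\be\label{eq:def}
I_{D,N}(t,A,B)=\int [dU]\; e^{t\Tr(AUBU^*)}\;,\qquad U=U^{(1)}\otimes\dots\otimes U^{(D)}\;.
\ee
Here $A,B$ are self-adjoint operators on $(\bC^N)^{\otimes D}$ and the $U^{(c)}$ are independent Haar unitaries of size $N$. The case $D=1$ is the integral of \cite{HC,IZ}. The Taylor coefficients of $\log I_{D,N}$ at $t=0$ are computed in \cite{CGL1}. We ask for the large $N$ behavior of $\log I_{D,N}$ itself.

Normalize $A$ in trace norm and $B$ in operator norm. If $t\gg N^2$, the integral is governed by the maximum of the integrand (Prop.~\ref{prop:max}). We study the two other regimes.

\begin{itemize}
\item For $1\ll t\ll N^2$ we solve the problem \emph{for all $A$ and $B$}. Thm.~\ref{thm:main} states that
\[
\log I_{D,N}(t,A,B)=\sup\Big\{t\,\bE\Tr(B\bm VA\bm V^*)+\log\det\Sigma\Big\}+o(t)\;.
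\]
Here $\bm V=V_1\otimes\dots\otimes V_D$, and the supremum is over jointly Gaussian matrices with $\bE V_c^*V_c=1$ whose covariance $\Sigma/N$ obeys a logarithmic cutoff. The theorem also describes the large deviations of $\Tr(AUBU^*)$.

\item For $t$ of order $N^2$ we treat the case where $B$ is a tensor product, or more generally a multi-affine function of $D$ local matrices. If the two-body marginals of $|A|$ have small purity, Thm.~\ref{thm:product} expresses \eqref{eq:def} through ordinary HCIZ integrals. Thm.~\ref{thm:limit} deduces that, in the macroscopic scaling, the free energy has a limit at every real coupling, determined by the limiting trace invariants. Prop.~\ref{prop:nogo} shows that this fails for general $B$.
\end{itemize}

\paragraph{Motivations and earlier work.} For $D=1$, the applications of the HCIZ integral to matrix models and to large deviations rely on two non-perturbative results. At scale $N^2$, Guionnet and Zeitouni \cite{GZ} proved Matytsin's formula \cite{Mat}. For $A$ of rank one the limit was found by Guionnet and Ma\"ida \cite{GM}, and ranks $o(N)$ are treated in \cite{CS,GH,HK}. Our theorems are tensor counterparts of these two results.

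For $D\ge2$, $\Tr(AUBU^*)$ is the expectation value in a randomized local measurement of a multipartite quantum system \cite{CGL2}. The case where $A$ is a pure, usually entangled, state arises in tensor models with a non-invariant quadratic part \cite{CGL1}. Cumulants of fixed order are analyzed in \cite{CGL1,CGL2,BL}. Unitary multi-matrix integrals at small real coupling are treated in \cite{CGM}, and \eqref{eq:def} is studied at small coupling in \cite{CDNT} for a pure product state and a product operator. We know of no earlier result for general tensors at arbitrary coupling. The limiting cumulants do not contain this information: they can all vanish while the free energy does not (Rk.~\ref{rk:swap}).

Our method is related to the theory of nonlinear large deviations \cite{CD,El1,Au}, which justifies mean-field approximations by product measures or shifts. Decomposing a measure by revealing a noisy observation is the idea behind stochastic localization \cite{El2,EM} and correlation rounding \cite{JKR}, and we borrow it. For general $B$ a mean-field approximation is not enough, because covariances, including those between different colors, contribute at leading order. The new ingredient is Prop.~\ref{prop:wick}, which yields the full Wick formula after conditioning. Thm.~\ref{thm:limit} is modeled on the fact that convergence of subgraph densities implies convergence of free energies on dense graphs \cite{BCLSV}, and it uses a low rank approximation in the spirit of \cite{FK}. Legendre transforms of the HCIZ free energy appear as rate functions in \cite{BGH}.

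\paragraph{Final comments.}
\begin{description}
\item{\emph{Form of the answer.}} The variational problems are not concave in general. At large coupling they contain the maximization of $\langle v,Bv\rangle$ over product vectors, so a closed form should not be expected.
\item{\emph{Precision.}} The error in Thm.~\ref{thm:main} is $o(t)$. Finer effects, which are the leading ones in some of the scalings of \cite{CGL2}, are not captured.
\item{\emph{What remains open.}} For $t$ of order $N^2$ we have no formula outside the hypotheses of Thm.~\ref{thm:product}.
\end{description}

\paragraph{Plan of the paper.} Sec.~\ref{sec:prereq} fixes the notation and recalls standard inequalities. Sec.~\ref{sec:wick} proves the approximate Wick formula. Sec.~\ref{sec:main} contains the main theorem, its proof, and its specialization to product states. Sec.~\ref{sec:N2} deals with the scale $N^2$ and does not depend on Secs.~\ref{sec:wick} and \ref{sec:main}.

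\section{Prerequisite and direct results}\label{sec:prereq}

\subsection{Notations}

The number $D$ of \emph{colors} $c$ is fixed. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The last symbol is also used for vectors and multilinear maps. The normalized trace is $\tr$. Constants $C$ may change from line to line and never depend on $N,t,A,B$.

For $D$-uplets $X=(X_1,\dots,X_D)$ and $Y$ of matrices with $N$ rows we set
\[
\|X\|=\max_c\|X_c\|\;,\qquad \langle X,Y\rangle=N\sum_c\Tr (X_c^*Y_c)\;,\qquad |X|^2=\langle X,X\rangle\;.
\]
An $N\times R$ matrix is identified with an $N\times N$ matrix whose last $N-R$ columns vanish. For $V\in M_N(\bC)^D$ we write
\[
f(V)=\Tr(B\bm VA\bm V^*)\;,\qquad \bm V=V_1\otimes\dots\otimes V_D\;.
\]
The Haar measure is invariant under inversion, so $I_{D,N}(t,A,B)=\bE\, e^{tf(U)}$, where from now on $U=(U_1,\dots,U_D)$ is a $D$-uplet of independent Haar unitaries. The marginals (partial traces) of $|A|$ on one and two colors are denoted by $\rho_c$ and $\rho_{cc'}$.

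\subsection{Entropy and concentration}

We denote relative entropy by $\cH(\mu|P)$ and mutual information by $\Inf$. The Gibbs principle states that $\log\int e^F dP=\sup_\mu\{\int Fd\mu-\cH(\mu|P)\}$. If $P$ is a product measure, $\cH(\mu|P)$ is at least the sum of the relative entropies of the marginals. If $X$ has law $\mu$ and conditional law $\mu_\cF$ given a $\sigma$-field $\cF$, then
\be\label{eq:chain}
\cH(\mu|P)=\bE\,\cH(\mu_\cF|P)-\Inf(X;\cF)\;.
\ee
If $Z$ is a standard Gaussian vector of a real Euclidean space, independent of $X$, then
\be\label{eq:channel}
\Inf(X;X+\sigma Z)\le \bE|X|^2/(2\sigma^2)\;.
\ee
If $F$ is $\ell$-Lipschitz on $U(n)^D$ for the Hilbert--Schmidt metric, then by \cite{MM}
\be\label{eq:conc}
\bE\, e^{t(F-\bE F)}\le e^{Ct^2\ell^2/n}\qquad (t\in\bR)\;.
\ee

\subsection{Gaussian matrices}

Let $\gamma$ be the law of a $D$-uplet $G$ of independent complex Ginibre matrices with entries of variance $1/N$. Its density is proportional to $e^{-|G|^2}$. We keep the letter $\gamma$ for its marginal on any set of columns. For a positive complex-linear operator $\Sigma$, let $\nu_{m,\Sigma}$ be the law of $m+\Sigma^{1/2}G$. We call $\Sigma$ its covariance. On a space of complex dimension $n$,
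\be\label{eq:gaussent}
\cH(\nu_{m,\Sigma}|\gamma)=|m|^2+\Tr\Sigma-n-\log\det\Sigma\;.
\ee
If $\mu$ has mean $m$ and $\int (X-m)\langle X-m,\cdot\,\rangle\, d\mu=\Sigma$, then $\log (d\nu_{m,\Sigma}/d\gamma)$ has the same integral under $\mu$ and under $\nu_{m,\Sigma}$. Therefore
\be\label{eq:maxent}
\cH(\mu|\gamma)\ge\cH(\nu_{m,\Sigma}|\gamma)\;.
\ee

\begin{Lem}\label{lem:iso}
Let $X\in(\bC^{N\times R})^D$ have law $\nu_{m,\Sigma}$. Assume that $\Sigma\le L$, $LR\le N$ and $\|\bE X_c^*X_c\|\le4$. Then for all $q\ge1$,
\[
\bE\|X_c^*X_c-\bE X_c^*X_c\|^q\le C_q(LR/N)^{q/2}\;.
\]
\end{Lem}
\begin{proof}
For a unit vector $u\in\bC^R$, write $\|X_cu\|_2=s_u+\zeta_u$ with $s_u^2=\bE\|X_cu\|_2^2\le 4$. This is a $\sqrt{L/N}$-Lipschitz function of $G$, so $\mathbb P(|\zeta_u|>x)\le Ce^{-Nx^2/(CL)}$. The norm to be estimated is at most $2\max_u(4|\zeta_u|+\zeta_u^2)$, where $u$ runs over a $1/4$-net with at most $9^{2R}$ points. A union bound concludes.
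\end{proof}

\subsection{Very large couplings}

\begin{Prop}\label{prop:max}
If $\|A\|_1\le1$, $\|B\|\le1$, $t\ge0$ and $0<\varrho\le1$, then
\[
t\max_Uf(U)-2D\varrho\, t-2DN^2\log(3/\varrho)\le\log I_{D,N}(t,A,B)\le t\max_Uf(U)\;.
\]
\end{Prop}
\begin{proof}
On unitaries, $f$ is $2D$-Lipschitz for $\|\cdot\|$. By volume comparison, $U(N)$ is covered by $(3/\varrho)^{2N^2}$ balls of radius $\varrho$ centered in $U(N)$. All these balls have the same Haar measure. We restrict the integral to a product of such balls around a maximizer.
\end{proof}

\section{Wick's formula after conditioning}\label{sec:wick}

\subsection{Tame forms}

Fix $1\le R\le N$, set $M=NR$, and let $E$ be a complex subspace of $(\bC^{N\times R})^D$. Thus $\dim E\le DM$ and $|X|^2\le DM\|X\|^2$.

A \emph{form} is a map $\Phi(x_1,\dots,x_a;y_1,\dots,y_b)$ from $E^{a+b}$ to $\bC$ which is linear in each $x_i$ and antilinear in each $y_j$. Its degree is $a+b$. We write $\Phi(X)$ for its value when all the arguments equal $X$, and
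\[
\sW_\Phi(m,\Sigma)=\int\Phi(X)\,d\nu_{m,\Sigma}(X)\;.
\]
By Wick's formula this is a sum over the partial matchings of linear with antilinear slots. Matched pairs are contracted with $\Sigma$ and the other slots are filled with $m$.

\begin{Def}\label{def:tame}
A form is \emph{$\varepsilon$-tame} if the following holds. Leave $a'$ linear and $b'$ antilinear slots free, and fill the other ones with arbitrary elements satisfying $\|\cdot\|\le1$. Then, relative to $|\cdot|$, the resulting form has:
\begin{enumerate}
\item[(i)] norm at most $\sqrt M$ if $a'+b'=1$,
\item[(ii)] operator norm at most $1$ if $a'=b'=1$,
\item[(iii)] Hilbert--Schmidt norm at most $\varepsilon\sqrt M$ if $\max(a',b')\ge2$.
\end{enumerate}
\end{Def}

Tameness is preserved by averaging, by complex conjugation, and by filling a slot with an element satisfying $\|\cdot\|\le 1$. Condition (iii) applies whenever three or more slots are free.

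\begin{Prop}\label{prop:wick}
Let $X$ be any random element of $E$ with $\|X\|\le2$, and let $d\ge1$ and $\varepsilon,\eta\in(0,1)$. On an extension of the probability space there is a $\sigma$-field $\cF$ such that $m=\bE[X|\cF]$ and $\Sigma=\bE[(X-m)\langle X-m,\cdot\,\rangle|\cF]$ satisfy
\be\label{eq:wick1}
\Inf(X;\cF)\le C\eta M\;,\qquad \bE\|\Sigma\|_2^2\le CM/\eta\;,
\ee
and such that every $\cF$-measurable $\varepsilon$-tame form $\Phi$ of degree at most $d$ satisfies
\be\label{eq:wick2}
\bE\,\Big|\bE[\Phi(X)|\cF]-\sW_\Phi(m,\Sigma)\Big|\le C M\,\varepsilon^{1/(d+1)}/\eta\;.
\ee
The constant $C$ depends only on $D$ and $d$.
\end{Prop}

\subsection{Proof of Proposition \ref{prop:wick}}

We observe $X$ through noise, and stop at a time when a short additional observation hardly changes the conditional mean and covariance. That additional observation still determines an affine function of $X$ which approximates the gradient of $\Phi$. This gives the Gaussian integration by parts formula. Set $h=\varepsilon^{2/(d+1)}$ and $\sigma=h^{-1/2}$.

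\paragraph{Choice of $\cF$.} View $E$ as a real Euclidean space and let $\omega$ be a standard Brownian motion in $E$, independent of $X$. Let $\cF_s$ be generated by the process $O_{s'}=s'X+\omega_{s'}$ for $s'\le s$. Write $\bE_s$, $m_s$, $\Sigma_s$ for the conditional expectation, mean and covariance.

The filtering equation (see \cite{El2,EM}) reads $dm_s=\Sigma_s^{\bR}\,d\hat\omega_s$, where $\hat\omega$ is a Brownian motion and $\Sigma_s^\bR$ is the real conditional covariance. Since $\|\Sigma_s\|_2^2\le2\|\Sigma_s^\bR\|_2^2$, we get
\[
\int_0^\infty\bE\|\Sigma_s\|_2^2\,ds\le2\,\bE|X|^2\le CM\;.
\]
For $u\ge s$ we have $\bE_s\Sigma_u\le\Sigma_s$. Hence both terms of
\[
\psi(s)=\bE\Tr\Sigma_s+\bE\log\det(1+\Sigma_s)
\]
are non-increasing, and $0\le\psi\le CM$. It follows that $\int_0^\eta[\psi(s)-\psi(s+2h)]ds\le ChM$. We can thus fix $s\in[0,\eta]$ such that, with $u=s+2h$,
\be\label{eq:goodtime}
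\bE\|\Sigma_s\|_2^2+\bE\|\Sigma_u\|_2^2\le CM/\eta\;,\qquad\psi(s)-\psi(u)\le ChM/\eta\;.
\ee
We take $\cF=\cF_s$. As $O_s$ is a sufficient statistic, \eqref{eq:wick1} follows from \eqref{eq:channel} and \eqref{eq:goodtime}.

\paragraph{Stability of the mean and covariance.} We claim that
\be\label{eq:stable}
\bE|m_u-m_s|^2\le ChM/\eta\;,\qquad \bE\|\Sigma_u-\Sigma_s\|_1\le CM\sqrt h/\eta\;.
\ee
The first expectation equals $\bE\Tr\Sigma_s-\bE\Tr\Sigma_u$, which is bounded by \eqref{eq:goodtime}. For the second one, write $1+\Sigma_u=(1+\Sigma_s)^{1/2}(1+\Theta)(1+\Sigma_s)^{1/2}$. Then $\bE_s\Theta\le0$, so
\[
\bE\Tr\big(\Theta-\log(1+\Theta)\big)\le\psi(s)-\psi(u)\;.
\]
The function $x-\log(1+x)$ is non-negative, and is at least $x^2/2$ on $(-1,0]$. The negative part of $\Theta$ therefore satisfies $\bE\|\Theta_-\|_2^2\le ChM/\eta$. Finally,
\[
\|\Sigma_u-\Sigma_s\|_1\le\Tr\big[(1+\Sigma_s)|\Theta|\big]=\Tr(\Sigma_u-\Sigma_s)+2\Tr\big[(1+\Sigma_s)\Theta_-\big]\;.
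\]
The first term has non-positive expectation. Cauchy--Schwarz and \eqref{eq:goodtime} bound the second one, which proves \eqref{eq:stable}.

\paragraph{Affine approximation of the gradient.} Let $\Phi$ be $\cF_s$-measurable, $\varepsilon$-tame, and of degree between $1$ and $d$. After conjugating if necessary, it has a linear slot. Define the polynomial map $P:E\to E$ by
\[
\Phi(x,X,\dots,X;X,\dots,X)=\langle P(X),x\rangle\;.
\]
Let $Q(X)$ be the complex-linear part of the differential of $P$ at $X$. It is obtained by freeing one antilinear slot of $\Phi$. For $\|X\|\le2$, conditions (i) and (ii) give $|P(X)|\le C\sqrt M$ and $\|Q(X)\|\le C$. By (iii), each of the following has Hilbert--Schmidt norm at most $C\varepsilon\sqrt M$: the antilinear part of the differential of $P$, the derivatives of $P$ of order at least two, and the derivatives of $Q$ of order at least one.

The variables
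\[
Y=(O_{s+h}-O_s)/h=X+\sigma Z\;,\qquad Y'=(O_u-O_{s+h})/h=X+\sigma Z'
\]
are $\cF_u$-measurable. Here $Z,Z'$ are standard Gaussian vectors, independent of each other and of $(X,\cF_s)$.

For a polynomial $p$ with values in a Hilbert space, set $\tilde p=e^{-\sigma^2\nabla^2/2}p$. The Hermite expansion of $\tilde p(x+\sigma Z)$ in $Z$ is the Wick ordering of the Taylor expansion of $p(x+\sigma Z)$. Its terms are orthogonal, and the term of order $j$ has squared $L^2$ norm $\sigma^{2j}\|d^jp(x)\|_2^2/j!$ (see \cite{Ja}). Applying this to $P$ and $Q$ gives
\[
\tilde P(Y)=P(X)+\sigma Q(X)Z+r_1\;,\qquad \tilde Q(Y')=Q(X)+r_2\;,
\]
with $\bE|r_1|^2+\sigma^2\bE\|r_2\|_2^2\le C\sigma^{2d}\varepsilon^2M$. As $\sigma Z=Y-X$, we obtain
\be\label{eq:affine}
P(X)=\tilde P(Y)-\tilde Q(Y')\,Y+\tilde Q(Y')\,X+r\;,\qquad r=\sigma r_2Z-r_1\;.
\ee
Since $Z$ is independent of $r_2$, we have $\bE|r|^2\le C\sigma^{2d}\varepsilon^2M=ChM$. This is why two separate observations are used.

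\paragraph{Integration by parts.} The coefficients of the affine function in \eqref{eq:affine} are $\cF_u$-measurable. Hence
\[
\bE_u\langle P(X),X-m_u\rangle=\Tr\big(\tilde Q(Y')^*\Sigma_u\big)+\bE_u\langle r,X-m_u\rangle\;.
\]
The last term has $L^1$ norm at most $CM\sqrt h$. We now make three replacements, each of which costs at most $CM\sqrt h/\eta$ in $L^1$:
\begin{itemize}
\item $\tilde Q(Y')$ by $Q(X)$, using the bound on $r_2$ and \eqref{eq:goodtime},
\item then $\Sigma_u$ by $\Sigma_s$, using $\|Q(X)\|\le C$ and \eqref{eq:stable},
\item on the left, $m_u$ by $m_s$, using $|P(X)|\le C\sqrt M$ and \eqref{eq:stable}.
\end{itemize}
Taking $\bE_s$, we find that up to an error of the same size,
\be\label{eq:stein}
\bE_s\Phi(X)\approx\bE_s\langle P(X),m_s\rangle+\bE_s\Tr\big(Q(X)^*\Sigma_s\big)\;.
\ee
Under $\nu_{m_s,\Sigma_s}$ this identity is exact.

The first term on the right of \eqref{eq:stein} is $\Phi$ with one slot filled by $m_s$, and $\|m_s\|\le2$. The second is a sum of at most $d$ terms. In each of them, two slots are filled by a conditionally independent copy $\xi$ of $X-m_s$, with $\|\xi\|\le4$, and $\xi$ is averaged out. All these are bounded multiples of $\cF_s$-measurable $\varepsilon$-tame forms of lower degree. Since \eqref{eq:wick2} is trivial in degree zero, it follows by induction. \qed

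\section{Asymptotics below the scale $N^2$}\label{sec:main}

\subsection{Main result}

\begin{Def}
A Gaussian law $\nu=\nu_{m,\Sigma}$ on $M_N(\bC)^D$ is \emph{$L$-admissible} if $0<\Sigma\le L$ and $\bE_\nu V_c^*V_c=1$ for all $c$.
\end{Def}

For such a law, \eqref{eq:gaussent} reduces to $\cH(\nu|\gamma)=-\log\det\Sigma$. The expectation of $f$ is the polynomial
\be\label{eq:energy}
\bE_\nu f=\sum_{\pi:S\to S'}\ \sum_{i,j,k,l}B_{ji}A_{kl}\prod_{c\in S}\frac{\Sigma_{(c,i_c,k_c),(\pi(c),j_{\pi(c)},l_{\pi(c)})}}{N}\prod_{c\notin S}(m_c)_{i_ck_c}\prod_{c\notin S'}\overline{(m_c)_{j_cl_c}}\;,
\ee
where $\pi$ runs over the bijections between subsets of colors, and $i,j,k,l$ over $\{1,\dots,N\}^D$.

\begin{Th}\label{thm:main}
Let $t=t_N$ satisfy $t\to\infty$ and $t/N^2\to0$, and set $L=\log(N^2/t)$. Let $\varphi:\bR\to\bR$ be a fixed Lipschitz function. Then, uniformly over all self-adjoint $A,B$ with $\|A\|_1\le1$ and $\|B\|\le1$,
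\be\label{eq:main}
\log\int[dU]\;e^{t\varphi(\Tr(AUBU^*))}=\sup_{\nu_{m,\Sigma}\ L\text{-admissible}}\Big\{t\,\varphi\big(\bE_{\nu_{m,\Sigma}}f\big)+\log\det\Sigma\Big\}+o(t)\;.
\ee
For $\varphi(x)=\pm x$, the left hand side is $\log I_{D,N}(\pm t,A,B)$.
\end{Th}

With general $\varphi$, this is the Laplace form of a large deviation estimate for $\Tr(AUBU^*)$ at speed $t$. Nothing is assumed on the rank, the entanglement or the trace invariants of $A$ and $B$. A typical application is to a state $A$, pure or mixed, whose marginals have rank $r=o(N)$, with $t=zNr$ and $z$ arbitrary.

\subsection{Proof of Theorem \ref{thm:main}}

Denote the integral in \eqref{eq:main} by $I$ and the supremum by $F$. Set $\alpha=t/N^2$ and $\delta=\alpha^{1/8}$. Constants may now depend on $\varphi$. The proof has three parts:
\begin{itemize}
\item[-] \emph{Reduction to thin matrices.} Most columns of the $U_c$ can be integrated out.
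\item[-] \emph{Lower bound.} Under an admissible law, the remaining columns are almost orthonormal.
\item[-] \emph{Upper bound.} We freeze the few columns on which $f$ depends too strongly, apply Prop.~\ref{prop:wick} to the others, and correct the resulting Gaussian law to make it admissible.
\end{itemize}

\paragraph{Reduction to thin matrices.} Both $I$ and $F$ are invariant under conjugation of $A$ by local unitaries. We may thus assume that each $\rho_c$ is diagonal with non-increasing entries. Its $j$-th entry is then at most $1/j$.

Write $A=\sum_ia_iu_iu_i^*$ with orthonormal $u_i$, and set $T=\sum_i|a_i|^{1/2}u_i\otimes e_i$ and $\hat B=B\otimes\operatorname{diag}(\operatorname{sign}a_i)$. Then
\[
f(V)=\langle\bm VT,\hat B\,\bm VT\rangle\;,\qquad\|T\|_2\le1\;,\qquad\|\hat B\|\le1\;.
\]
For a matrix $X_c$ acting on the color $c$ we have $\|X_cT\|_2^2=\Tr(X_c^*X_c\rho_c)$. Therefore
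\be\label{eq:col}
\|X_cT\|_2^2\le\frac{|X|^2}{N(j+1)}\qquad\text{if the first $j$ columns of $X_c$ vanish.}
\ee
Matrices of different colors commute, so telescoping gives
\be\label{eq:lip}
|f(V)-f(V')|\le C\big(1+\|V\|+\|V'\|\big)^{2D-1}\sum_c\|(V_c-V'_c)T\|_2\;.
\ee

Given $0\le R\le N/2$, split $V=V^\le+V^>$ into its first $R$ columns and the other ones. For $X\in(\bC^{N\times R})^D$, define
\[
g(X)=\bE f(X+G^>)\;,\qquad\Omega=\Big\{\max_c\|X_c^*X_c-1_R\|\le\delta\Big\}\;,\qquad\cZ_R=\int_\Omega e^{t\varphi(g)}d\gamma\;.
\]

\begin{Lem}\label{lem:thin}
If $R/N=O(\sqrt\alpha)$, then
\[
\log\cZ_R-o(t)\le\log I\le\log\cZ_R+\frac{Ct^2}{N(R+1)}+o(t)\;.
\]
\end{Lem}
\begin{proof}
Condition on $U^\le$. The conditional law of $U^>$ is invariant under right multiplication by $U(N-R)^D$. By \eqref{eq:col} and \eqref{eq:lip}, $f$ is $C(R+1)^{-1/2}$-Lipschitz on this group. Let $\bar f=\bE[f|U^\le]$. By \eqref{eq:conc},
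\[
\bE\big[e^{t'|f-\bar f|}\,\big|\,U^\le\big]\le2\exp\frac{Ct'^2}{N(R+1)}\quad(t'\ge 0)\;,\qquad\bE\big[|f-\bar f|\,\big|\,U^\le\big]\le \frac{C}{\sqrt N}\;.
\]

Let $\Pi$ be the projection on the last $N-R$ coordinates. The conditional average of the map $x\mapsto U_cxU_c^*$ is the quantum channel
\[
x\mapsto U_c^\le x(U_c^\le)^*+\Tr(\Pi x)\,\frac{1-U_c^\le(U_c^\le)^*}{N-R}\;.
\]
Replacing $U_c^>$ by $G_c^>$ replaces the last fraction by $1/N$, which changes it by $2R/N$ in trace norm. Hence $|\bar f-g(U^\le)|\le2DR/N$. Using Jensen's inequality for the lower bound, this proves the lemma with $\bE\, e^{t\varphi(g(U^\le))}$ in place of $\cZ_R$.

Finally, realize $U_c^\le$ as the polar part of $G_c^\le$. It is independent of the event $G^\le\in\Omega$, whose probability tends to one by Lemma~\ref{lem:iso}. On this event $\|G^\le-U^\le\|\le\delta$, so $|g(G^\le)-g(U^\le)|\le C\delta$.
\end{proof}

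\paragraph{Lower bound.} Take $R=\lceil\sqrt t\rceil$, so that $R/N\le2\sqrt\alpha$. Let $V$ have an admissible law $\nu$, and set $H=\cH(\nu|\gamma)$. We have $\|m\|\le1$. Moreover $\sqrt L\,G$ is distributed as $V-m$ plus an independent centered term. Hence $\bE\|V\|^q\le C_qL^{q/2}$ and $|\bE_\nu f|\le CL^D$. Since $\gamma$ is admissible, only the laws with $H\le CL^Dt$ matter in the supremum.

Apply Talagrand's transportation inequality \cite{Ta} to the conditional law of $V^>$ given $V^\le$. By the chain rule for entropy, it gives a coupling in which $G^>$ is independent of $V^\le$ and $\bE|V^>-G^>|^2\le CH$. By \eqref{eq:col} and \eqref{eq:lip},
\[
|\bE f(V)-\bE g(V^\le)|\le CL^{D}\big(H/(NR)\big)^{1/2}\le CL^{2D}\alpha^{1/4}=o(1)\;.
\]
By Lemma~\ref{lem:iso}, $\|V^\le\|$ has bounded moments and $\epsilon=\mathbb P(V^\le\notin\Omega)\le CL\alpha^{1/4}$. The Gaussian Poincar\'e inequality, with \eqref{eq:col} for $j=0$ and \eqref{eq:lip}, gives $\operatorname{Var}g(V^\le)\le CL/N=o(1)$.

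The law of $V^\le$ conditioned on $\Omega$ has entropy relative to $\gamma$ at most $(H+\log2)/(1-\epsilon)=H+o(t)$. Using this law in the Gibbs principle, we find
\[
\log\cZ_R\ge t\varphi(\bE_\nu f)-H-o(t)\;,
\]
uniformly in $\nu$. With Lemma~\ref{lem:thin}, this proves $\log I\ge F-o(t)$.

\paragraph{Upper bound: freezing the first columns.} Fix $\theta\in(0,1/4)$. Below, $C$ does not depend on $\theta$, while $C_\theta$ and the terms $o(\cdot)$ may. Set
\[
k=\lfloor\theta t/N\rfloor\;,\qquad R=\lfloor t/(\theta N)\rfloor\;,\qquad M=NR\;.
\]
Lemma~\ref{lem:thin} gives $\log I\le\log\cZ_R+C\theta t+o(t)$. If $R=0$, then $\log\cZ_R=t\varphi(\bE_\gamma f)\le F$, which is enough. We therefore assume $R\ge1$, in which case
\be\label{eq:sizes}
k<R\;,\qquad \theta M\le t\le2\theta M\;,\qquad Nk\le\theta t\le N(k+1)\;.
\ee

Let $E$ be the space of $D$-uplets supported on the columns $k+1,\dots,R$. The function $g$ is bounded on $\Omega$, so its range is covered by $C/\theta$ intervals of length $\theta$. By Fubini's theorem there are a real number $x_0$ and a value $v$ of the first $k$ columns such that
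\be\label{eq:upper0}
\log I\le t\varphi(x_0)+\log\gamma(\cS)+C\theta t+o(t)\;,
\ee
where
\[
\cS=\big\{X\in E\ :\ v+X\in\Omega\,,\ |g(v+X)-x_0|\le\theta\big\}\;.
\]
Let $X$ have the law $\gamma$ conditioned on $\cS$. Then $\|v\|,\|X\|\le2$, and the law of $X$ has relative entropy $-\log\gamma(\cS)$.

\begin{Lem}\label{lem:tame}
On $E$, the function $X\mapsto t\,g(v+X)$ is a sum of $4^D$ terms $C_\theta\Phi(X)$, where each $\Phi$ is $\sqrt{R/N}$-tame and has degree at most $2D$.
\end{Lem}
\begin{proof}
Expand each of the $2D$ factors $X_c+(v_c+G_c^>)$ in $t\langle\bm VT,\hat B\,\bm VT\rangle$. This gives $4^D$ forms. Fix $G^>$ and fill some slots as in Def.~\ref{def:tame}. The result is $t\langle\chi',\hat B\chi\rangle$, where $\chi$ and $\chi'$ are obtained from $T$ by applying one matrix of each color. The matrices which are not free contribute a factor at most $(2+\|G^>\|)^{2D}$ to each norm below. This factor has bounded expectation, and we omit it.

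By \eqref{eq:col} and \eqref{eq:sizes}, $\|x_cT\|_2\le|x|/\sqrt{\theta t}$ for $x\in E$. The norm in (i) is thus at most $\sqrt{t/\theta}\le\sqrt{2M}$, and the norm in (ii) is at most $1/\theta$.

For (iii), assume by symmetry that $a'\ge2$. The squared Hilbert--Schmidt norm equals $t^2\,\bE|\langle\chi',\hat B\chi\rangle|^2$, where the free slots are filled with independent samples of $\gamma$ on $E$. Averaging over such a sample in the color $c$ takes a partial trace over the indices $k+1,\dots,R$ of this color, and replaces this tensor factor by the matrix $1/N$. Hence $\bE\chi\chi^*$ is the tensor product of $N^{-a'}$ times an identity with a positive operator of trace at most one. Likewise $\bE\|\chi'\|_2^2\le1$. By independence,
\[
t^2\,\bE|\langle\chi',\hat B\chi\rangle|^2\le t^2\,\|\bE\chi\chi^*\|\;\bE\|\chi'\|_2^2\le t^2/N^2\le M\cdot R/N\;.\qedhere
\]
\end{proof}

\paragraph{Upper bound: passing to a Gaussian law.} Apply Prop.~\ref{prop:wick} with $d=2D$, $\eta=\theta^2$ and $\varepsilon=\sqrt{R/N}=o(1)$. It provides a random pair $(m,\Sigma)$. Let $w(m,\Sigma)=\int g(v+\cdot\,)\,d\nu_{m,\Sigma}$. Since $\bE[g(v+X)|\cF]$ is within $\theta$ of $x_0$, Lemma~\ref{lem:tame} and \eqref{eq:wick2} give
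\be\label{eq:upper1}
\bE|w(m,\Sigma)-x_0|\le\theta+o(1)\;.
\ee
By \eqref{eq:chain}, \eqref{eq:maxent} and \eqref{eq:wick1},
\be\label{eq:upper2}
\log\gamma(\cS)\le-\bE\,\cH(\nu_{m,\Sigma}|\gamma)+C\theta t\;.
\ee

Next, truncate the covariance: let $\Sigma^\flat=\min(\Sigma,L/2)$ and $\Delta=\Tr(\Sigma-\Sigma^\flat)$. By \eqref{eq:wick1},
\be\label{eq:Delta}
\bE\Delta\le2\,\bE\|\Sigma\|_2^2/L=o(t)\;.
\ee
From now on we work conditionally on $\cF$, and write $\bE'$ for the conditional expectation. Let $X^\flat$ have law $\nu_{m,\Sigma^\flat}$. As $\Sigma^\flat\le\Sigma$, we have $\bE'(X^\flat_c)^*X^\flat_c\le\bE'X_c^*X_c\le4$. By Lemma~\ref{lem:iso}, $\|X^\flat\|$ has bounded moments for large $N$.

In the Wick expansion of $t\,w$, replace $\Sigma$ by $\Sigma^\flat$ one pair at a time. Each of the other pairs is an average over an independent copy of $X-m$ or of $X^\flat-m$. By condition (ii), the pair being changed is thus contracted with a form of operator norm at most $C_\theta$. Therefore
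\be\label{eq:upper3}
|w(m,\Sigma)-w(m,\Sigma^\flat)|\le C_\theta\Delta/t\;.
\ee

The truncation does not increase \eqref{eq:gaussent}, because $x-\log x$ increases on $[1,\infty)$. On $\cS$ we have $|X|^2\ge(1-\delta)\dim E$. Hence \eqref{eq:gaussent} gives
\be\label{eq:upper4}
\log\det\Sigma^\flat\ge-\cH(\nu_{m,\Sigma}|\gamma)-\delta DM-\Delta\;.
\ee

\paragraph{Upper bound: restoring the constraint.} Consider the $R\times R$ matrices
\[
K_c=\bE'(v+X)_c^*(v+X)_c\;,\qquad K_c^\flat=\bE'(v+X^\flat)_c^*(v+X^\flat)_c\;.
\]
We have $\|K_c-1\|\le\delta$. The difference $K_c-K_c^\flat$ is positive, is supported on the indices $k+1,\dots,R$, and has trace at most $\Delta/N$. For large $N$ we have $\delta<\theta$, and $\Xi_c=1_R-(1-\theta)K_c^\flat$ satisfies $\theta-\delta\le\Xi_c\le1$. With an independent $G$ of law $\gamma$, set
\[
V_c=\sqrt{1-\theta}\,(v+X^\flat)_c+G_c^\le\,\Xi_c^{1/2}+G_c^>\;.
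\]
Then $\bE'V_c^*V_c=1$, and the covariance $\Sigma'$ of $V$ is positive definite and at most $L/2+1$. So the conditional law of $V$ is admissible.

To estimate $\bE'f(V)$, compare $V$ with $V^0=v+X^\flat+G^>$, for which $\bE'f(V^0)=w(m,\Sigma^\flat)$. By \eqref{eq:sizes},
\[
\bE'\|(V_c-V_c^0)T\|_2^2\le C\theta^2+\Tr(\Xi_c\rho_c)\le C\theta+\frac{\Delta}{N(k+1)}\le C\theta+\frac\Delta{\theta t}\;.
\]
Combining this with \eqref{eq:lip}, \eqref{eq:upper1}, \eqref{eq:Delta} and \eqref{eq:upper3}, we get
\be\label{eq:upper5}
\bE\,|\bE'f(V)-x_0|\le C\sqrt\theta+o(1)\;.
\ee

To estimate the determinant, note that $\Sigma'$ is the identity on the last $N-R$ columns. On the first $R$ columns it is at least $(1-\delta/\theta)\big[\theta+(1-\theta)(0\oplus\Sigma^\flat)\big]$. By concavity of the logarithm,
\[
\log\det\Sigma'\ge DM\log(1-\delta/\theta)+DNk\log\theta+(1-\theta)\log\det\Sigma^\flat\;.
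\]
The right hand side of \eqref{eq:upper4} is negative, so it also bounds the last term from below. With \eqref{eq:sizes}, \eqref{eq:upper2} and \eqref{eq:Delta}, this yields
\be\label{eq:upper6}
\bE\log\det\Sigma'\ge\log\gamma(\cS)-C\sqrt\theta\,t-o(t)\;.
\ee

Since $V$ is admissible, $F\ge t\varphi(\bE'f(V))+\log\det\Sigma'$ almost surely. We take expectations and use \eqref{eq:upper5}, \eqref{eq:upper6} and \eqref{eq:upper0} to find
\[
\log I\le F+C\sqrt\theta\,t+o(t)\;.
\]
All the estimates are uniform in $A$ and $B$, and $\theta$ is arbitrarily small. This proves Thm.~\ref{thm:main}. \qed

\subsection{Product states}

When $A$ is a pure product state, the formula simplifies under a mild condition on the partial transposes $B^{\Gamma_c}$ of $B$. For $D=1$ the resulting problem is the one solved in \cite{GM}.

\begin{Cor}\label{cor:rankone}
Let $A$ be the projection on a unit product vector. Assume that $\|B\|\le1$ and $\max_c\|B^{\Gamma_c}\|=o(\sqrt N/\log N)$. Then for every real $z$,
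\be\label{eq:hartree}
\frac1N\log I_{D,N}(zN,A,B)=\max_{\varrho_1,\dots,\varrho_D}\Big\{z\Tr\big[B(\varrho_1\otimes\dots\otimes\varrho_D)\big]+\frac1N\sum_c\log\det(N\varrho_c)\Big\}+o(1)\;,
\ee
where the $\varrho_c$ are $N\times N$ density matrices.
\end{Cor}
\begin{proof}
We may assume that $z>0$ and that $f$ depends only on the first columns $v_c$ of the $V_c$. Given an admissible law, let $\Sigma_{cc'}/N$ be the covariance blocks of these columns, and let $\varrho_c=\bE v_cv_c^*$. Passing to the marginals gives
\[
\cH(\nu|\gamma)\ge-\sum_c\log\det\Sigma_{cc}\ge-\sum_c\log\det(N\varrho_c)\;.
\]
The terms of \eqref{eq:energy} in which $\pi$ is an identity map add up to $\Tr[B(\otimes_c\varrho_c)]$. Any other term contains a pair $c'=\pi(c)\ne c$. After transposing the color $c$, the two indices of this pair lie on the same side of $B^{\Gamma_c}$. The remaining slots are averages over vectors of mean square norm at most one. The term is therefore bounded by
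\[
\|B^{\Gamma_c}\|\,\|\Sigma_{cc'}\|_2/N\le\|B^{\Gamma_c}\|L/\sqrt N=o(1)\;.
\]
This proves the upper bound.

Conversely, given invertible $\varrho_c$, let $\Sigma_{cc}=\min(N\varrho_c,L)$. This lowers $\log\det(N\varrho_c)$ by at most $N/L$. The positive matrix $\varrho_c-\Sigma_{cc}/N$ is an average of matrices $m_cm_c^*$ with the same trace. As $\Tr[B(\otimes_c\varrho_c)]$ is multilinear, the $m_c$ can be chosen so that replacing each $\varrho_c$ by $m_cm_c^*+\Sigma_{cc}/N$ does not decrease it. Take independent Gaussian first columns with these parameters, and complete them with independent Ginibre columns. This law is admissible and gives the lower bound.
\end{proof}

\begin{Rk}\label{rk:swap}
The covariances between colors cannot be dropped from Thm.~\ref{thm:main}. Take $D=2$, $A$ as above and $B$ the swap operator, for which $\|B^{\Gamma_c}\|=N$. Then $f=|\langle v_1,v_2\rangle|^2$ has density $(N-1)(1-x)^{N-2}$ on $[0,1]$. The free energy tends to $0$ for $z\le1$ and to $z-1-\log z$ for $z\ge1$, although all its Taylor coefficients at $z=0$ tend to zero.

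At $z=2$ this limit is positive, while the right hand side of \eqref{eq:hartree} tends to zero. Indeed, with $q_c=\|\varrho_c\|$, one has $2\Tr(\varrho_1\varrho_2)\le q_1+q_2$ and $N^{-1}\log\det(N\varrho_c)\le-q_c+o(1)$.
\end{Rk}

\section{Asymptotics at the scale $N^2$}\label{sec:N2}

In this section $D\ge2$. Fix real numbers $\beta_S$, indexed by the subsets of colors, with $\sum_S|\beta_S|\le1$. For self-adjoint $N\times N$ matrices $Y=(Y_1,\dots,Y_D)$, let
\[
b(Y)=\sum_S\beta_S\bigotimes_{c\in S}Y_c\;,
\]
with identities on the colors outside $S$. Until Sec.~\ref{sub:nogo} we assume
\be\label{eq:B}
B=b(B_1,\dots,B_D)\;,\qquad\|B_c\|\le1\;.
\ee
The main example is the product observable $B_1\otimes\dots\otimes B_D$.

\subsection{Reduction to ordinary HCIZ integrals}

Let $P_c$ be the law of $U_cB_cU_c^*$, and define
\be\label{eq:J}
J_c(y)=\sup_{H=H^*}\big\{\Tr(Hy)-\log I_{1,N}(1,H,B_c)\big\}=\min\big\{\cH(\mu|P_c):\ \mu\text{ has mean }y\big\}\;.
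\ee
The two expressions agree because the second is convex and lower semicontinuous, and has Legendre transform $\log I_{1,N}(1,\cdot\,,B_c)$ by the Gibbs principle. In particular $J_c(y)=\infty$ unless $\|y\|\le1$.

\begin{Th}\label{thm:product}
Let $B$ be as in \eqref{eq:B}. Let $A$ be self-adjoint with $\|A\|_1\le1$, and set $p=\max_{c\ne c'}\|\rho_{cc'}\|_2$. Then for all $N$ and all $t\ge0$,
\[
0\le\log I_{D,N}(t,A,B)-\sup_{y_1,\dots,y_D}\Big\{t\Tr\big(A\,b(y)\big)-\sum_cJ_c(y_c)\Big\}\le C(N^2+t)\,p^{2/(D+1)}\;.
\]
\end{Th}

We have $p\le1/N$ if $\|A\|\le N^{-D}$. Entangled pure states are also covered: for $D\ge3$, the GHZ state has $p=N^{-1/2}$.

\begin{proof}
Write $e(Y)=\Tr(A\,b(Y))$. This function is affine in each $Y_c$. Its mean under a product measure is therefore its value at the means, and the lower bound follows from the Gibbs principle and \eqref{eq:J}.

For the upper bound we freeze the colors one at a time. For self-adjoint contractions $y_1,\dots,y_{c-1}$, let
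\[
\cZ_c(y_{<c})=\int e^{t\,e(y_{<c},Y_c,\dots,Y_D)}\,dP_c(Y_c)\cdots dP_D(Y_D)\;.
\]
Thus $\cZ_1=I_{D,N}$ and $\cZ_{D+1}(y)=e^{te(y)}$. We will show that for $\sigma\ge1$,
\be\label{eq:step}
\log\cZ_c(y_{<c})\le\sup_{y_c}\big\{\log\cZ_{c+1}(y_{\le c})-J_c(y_c)\big\}+C\big(N^2\sigma^{-2}+t\sigma^{D-1}p\big)\;.
\ee
The theorem follows on taking $\sigma=p^{-1/(D+1)}$.

Let $(Y_c,\dots,Y_D)$ follow the Gibbs measure $\mu$ of $\cZ_c$. Write $e=e_0(Y_{>c})+\Tr\big(Y_c\,H(Y_{>c})\big)$. For $c'>c$, set $\hat Y_{c'}=Y_{c'}+\sigma W_{c'}$, where the $W_{c'}$ are independent GUE matrices with entries of variance $1/N$. Let $\cF$ be generated by $\hat Y_{>c}$. By \eqref{eq:channel}, $\Inf(Y_{\ge c};\cF)\le DN^2/\sigma^2$.

We claim that
\be\label{eq:estim}
\bE\|H(\hat Y_{>c})-H(Y_{>c})\|_1\le C\sigma^{D-1}p\;.
\ee
Change one argument $c'$ at a time. Each difference has the form $\sigma\Tr_{c'}[K(1\otimes W_{c'})]$. Here $K$ is the partial trace of $A(1\otimes1\otimes x)$ over the other $D-2$ colors, and $x$ is self-adjoint, independent of $W_{c'}$, and satisfies $\bE\|x\|\le C\sigma^{D-2}$. We have $-\|x\|\rho_{cc'}\le K\le\|x\|\rho_{cc'}$, which implies $\|K\|_2\le\|x\|\,p$. Given $K$, the mean of $\|\Tr_{c'}[K(1\otimes W_{c'})]\|_2^2$ is $\|K\|_2^2/N$. Since $\|\cdot\|_1\le\sqrt N\|\cdot\|_2$, this proves \eqref{eq:estim}.

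Let $y_c=\bE[Y_c|\cF]$. As $H(\hat Y_{>c})$ is $\cF$-measurable, \eqref{eq:estim} gives
\[
\bE\Tr\big[(Y_c-y_c)H(Y_{>c})\big]=\bE\Tr\big[(Y_c-y_c)\big(H(Y_{>c})-H(\hat Y_{>c})\big)\big]\le C\sigma^{D-1}p\;.
\]
Let $\mu'_\cF$ be the conditional law of $Y_{>c}$. By \eqref{eq:chain} and \eqref{eq:J},
\[
\cH(\mu|P_{\ge c})\ge\bE\big[J_c(y_c)+\cH(\mu'_\cF|P_{>c})\big]-DN^2/\sigma^2\;.
\]
Insert these two bounds in $\log\cZ_c=t\,\bE e-\cH(\mu|P_{\ge c})$. The Gibbs principle bounds $t\int e(y_{\le c},\cdot\,)\,d\mu'_\cF-\cH(\mu'_\cF|P_{>c})$ by $\log\cZ_{c+1}(y_{\le c})$, and \eqref{eq:step} follows.
\end{proof}

\begin{Rk}
A condition on $p$ is needed. Take $D=2$, $A$ maximally entangled, $t=zN^2$, and $B=B_1\otimes B_1$ with $B_1$ a traceless diagonal matrix of signs. Then $I_{2,N}=I_{1,N}(zN,B_1,B_1)$, whose free energy tends to $z^2/2+O(z^3)$ by \cite{CGM}. On the other hand \eqref{eq:conc} gives $J_c(y)\ge N^2\tr (y^2)/C$, so the supremum in Thm.~\ref{thm:product} vanishes for small $z$.
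\end{Rk}

\subsection{The limit as a function of the trace invariants}

For $\bsig\in S_n^D$, let $\Tr_\bsig(A)$ be the trace invariant of \cite{CGL1}, in which the indices of color $c$ of $n$ copies of $A$ are contracted along the cycles of $\sigma_c$. Let
\[
\tr_\bsig(A)=N^{-\sum_c\#(\sigma_c)}\Tr_\bsig(A)\;,
\]
where $\#(\sigma_c)$ is the number of cycles. We use the following theorem of Guionnet and Zeitouni \cite{GZ}. If $H_N$ and $H'_N$ are uniformly bounded self-adjoint matrices whose spectral measures converge to $\mu$ and $\mu'$, then $N^{-2}\log I_{1,N}(N,H_N,H'_N)$ converges to a limit $\mathcal I(\mu,\mu')$.

\begin{Th}\label{thm:limit}
Let $A_N$ be self-adjoint with $\|A_N\|\le1$, and assume that $\tr_\bsig(A_N)$ converges for every $\bsig$. Let $B_N$ be as in \eqref{eq:B}, and assume that the spectral measure of $B_{N,c}$ converges to $\mu_c$. Then for every real $z$ the limit
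\[
F(z)=\lim_{N\to\infty}\frac1{N^2}\log I_{D,N}(zN^{2-D},A_N,B_N)
\]
exists. It depends only on $z$, on $b$, on the $\mu_c$ and on the limits of the $\tr_\bsig(A_N)$.

More precisely, for each $\kappa>0$ outside a countable set, one can construct from these limits real coefficients $a_{i_1\dots i_D}$ and, for each color, the joint distribution $\tau$ of bounded self-adjoint variables $\xi_c^1,\dots,\xi_c^{k_c}$, with $k_c\le1/\kappa$, such that
\be\label{eq:limit}
\Big|F(z)-\sup_{x_c\in\bR^{k_c}}\Big\{z\,\mathcal P(x)-\sum_c\Lambda_c^*(x_c)\Big\}\Big|\le D|z|\sqrt\kappa\;.
\ee
Here $\Lambda_c^*$ is the Legendre transform of $\Lambda_c(\lambda)=\mathcal I\big(\mathrm{law}(\sum_i\lambda_i\xi_c^i),\mu_c\big)$, and
\[
\mathcal P(x)=\sum_S\beta_S\sum_{i_1,\dots,i_D}a_{i_1\dots i_D}\prod_{c\in S}x_c^{i_c}\prod_{c\notin S}\tau(\xi_c^{i_c})\;.
\]
\end{Th}

\begin{proof}
We drop the index $N$. Thm.~\ref{thm:product}, applied to $\pm A/N^D$, shows that the free energy is within $o(1)$ of
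\[
v(A)=\sup_y\Big\{z\tr\big(A\,b(y)\big)-N^{-2}\sum_cJ_c(y_c)\Big\}\;.
\]

\emph{Low rank approximation.} Let $\mathsf H$ be the real Hilbert space of self-adjoint $N\times N$ matrices with the product $\tr(xy)$. Then $A\in\mathsf H^{\otimes D}$ has norm at most one. Write its Schmidt decomposition between the color $c$ and the other ones as $A=\sum_i\sqrt{\lambda_i}\,e_i\otimes w_i$, with $\lambda_1\ge\lambda_2\ge\dots$. Let $\mathsf K_c=\sum_i\lambda_i\,e_i\otimes e_i$, viewed both as an operator on $\mathsf H$ and as an element of $\mathsf H\otimes\mathsf H$. We have $\sum_i\lambda_i\le1$.

The normalized partial trace of $A(1\otimes w)$ over the colors other than $c$ has operator norm at most $\tr|w|\le(\tr w^2)^{1/2}$. It follows that
\be\label{eq:bounded}
\|\sqrt{\lambda_i}\,e_i\|\le1\;.
\ee
Let $\Pi_c$ be the projection on the span of the $e_i$ with $\lambda_i>\kappa$. The same bound shows that unit vectors in its range have operator norm at most $\kappa^{-1/2}$.

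Set $A^\kappa=(\Pi_1\otimes\dots\otimes\Pi_D)A$. By telescoping, $|\tr[(A-A^\kappa)(\otimes_cy_c)]|\le D\sqrt\kappa$ whenever all $\|y_c\|\le1$. Therefore
\be\label{eq:approx}
|v(A)-v(A^\kappa)|\le D|z|\sqrt\kappa\;.
\ee

\emph{Convergence of the low rank data.} Each power sum $\sum_i\lambda_i^j$ is an invariant $\tr_\bsig(A)$ in which all the cycles have length two. These sums converge, and hence so does each $\lambda_i$. Choose $\kappa$ different from all the limits, for all colors. For large $N$, the rank $k_c$ of $\Pi_c$ is then constant, and the spectrum of $\mathsf K_c$ avoids a fixed neighborhood of $\kappa$.

Let $\xi_c^1,\dots,\xi_c^{k_c}$ be a uniformly random orthonormal basis of the range of $\Pi_c$, chosen independently for each color. Let $\mathsf S_N$ be the list consisting of the normalized traces of all the words in the $\xi^i_c$ of one color, and of the coefficients $a_{i_1\dots i_D}=\tr[A(\xi_1^{i_1}\otimes\dots\otimes\xi_D^{i_D})]$ of $A^\kappa$. Each entry is bounded uniformly in $N$. We claim that $\mathsf S_N$ converges in law, to a limit determined by the limiting trace invariants. By boundedness it is enough to treat moments.

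A product of entries of $\mathsf S_N$ is a multilinear function of the occurrences of the $\xi_c^i$, bounded by the product of their operator norms. By the invariant theory of $O(k_c)$, its expectation is a linear combination of contractions in which the occurrences of each color $c$ are paired, and each pair is replaced by $\Pi_c\in\mathsf H\otimes\mathsf H$. The coefficients of this combination do not depend on $N$.

Given $\epsilon>0$, choose a polynomial $q$ which is within $\epsilon$ of $x^{-2}1_{x>\kappa}$ on $[0,1]$ minus the above neighborhood of $\kappa$. Then
\[
\Pi_c-\mathsf K_c^2\,q(\mathsf K_c)=\sum_i\epsilon_i\lambda_i\,(\sqrt{\lambda_i}\,e_i)\otimes(\sqrt{\lambda_i}\,e_i)\;,\qquad|\epsilon_i|\le\epsilon\;.
\]
By \eqref{eq:bounded}, replacing $\Pi_c$ by $\mathsf K_c^2q(\mathsf K_c)$ changes each contraction by $O(\epsilon)$, uniformly in $N$. A contraction with positive powers of the $\mathsf K_c$ consists only of copies of $A$, whose tensor factors of each color are multiplied inside normalized traces. It is thus equal to some $\tr_\bsig(A)$, and converges. This proves the claim.

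\emph{Passing to the limit.} Fix a point in the support of the limiting law, and choose deterministic bases along which $\mathsf S_N$ converges to it. This point defines the data $a$ and $\tau$ of the statement.

The quantity $\tr(A^\kappa b(y))$ is a polynomial $\mathcal P_N$ in the variables $x_c^i=\tr(\xi_c^iy_c)$, and $\mathcal P_N\to\mathcal P$ coefficientwise. By the duality used in \eqref{eq:J}, the minimum of $N^{-2}J_c(y_c)$ at fixed $x_c$ is the Legendre transform of
\[
\Lambda_{c,N}(\lambda)=N^{-2}\log I_{1,N}\Big(N,\sum_i\lambda_i\xi_c^i,B_c\Big)\;.
\]
Hence $v(A^\kappa)=\sup_x\{z\mathcal P_N(x)-\sum_c\Lambda_{c,N}^*(x_c)\}$.

By \cite{GZ}, the convex functions $\Lambda_{c,N}$ converge pointwise to the finite function $\Lambda_c$. Their Legendre transforms therefore epi-converge \cite[Thms.~7.17 and 11.34]{RW}. These transforms are infinite outside a fixed compact set. It follows that $v(A^\kappa)$ converges to the supremum in \eqref{eq:limit}. We conclude with \eqref{eq:approx}, as $\kappa$ can be taken arbitrarily small.
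\end{proof}

\subsection{An obstruction for general tensors}\label{sub:nogo}

Every Taylor coefficient of $\log I_{D,N}$ is a function of the trace invariants of $A$ and of $B$ \cite{CGL1}. One could thus expect Thm.~\ref{thm:limit} to hold for all bounded $B_N$ with convergent trace invariants, as it does for $D=1$. This is false even for diagonal tensors.

\begin{Prop}\label{prop:nogo}
For every $D\ge2$ there are diagonal operators $A_N$ and $A_N'$ with entries $\pm1$, whose normalized trace invariants converge to the same limits, such that for all $z\ge0$,
\begin{align*}
\lim_{N\to\infty}N^{-2}\log I_{D,N}(zN^{2-D},A_N,A'_N)&=0\;,\\
\liminf_{N\to\infty}N^{-2}\log I_{D,N}(zN^{2-D},A_N,A_N)&\ge z/2-2D\log(12D)\;.
\end{align*}
In particular, if $B_N$ alternates between $A_N$ and $A_N'$, the free energy does not converge for large $z$.
\end{Prop}
\begin{proof}
Take all the diagonal entries to be independent uniform signs. For $\bsig\in S_n^D$, the invariant $\tr_\bsig(A_N)$ is the average of a product of $n$ entries, over all the assignments of an index to each cycle of each $\sigma_c$. Its expectation converges, because the injective assignments dominate and all contribute the same expectation. Changing one entry changes it by at most $2nN^{-D}$. By the bounded differences inequality it converges almost surely, and the limit is the same for $A'_N$.

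Next,
\[
\Tr(A_NUA'_NU^*)=\sum_{i,j}(A_N)_{ii}(A'_N)_{jj}\prod_c|U^{(c)}_{i_cj_c}|^2
\]
is multilinear in $D$ doubly stochastic matrices. By Birkhoff's theorem, its modulus is maximal when the $U^{(c)}$ are permutation matrices. For each of the $(N!)^D$ choices it is a sum of $N^D$ independent signs. By Hoeffding's inequality, the maximum exceeds $\epsilon N^D$ with probability at most $2\exp(DN\log N-\epsilon^2N^D/2)$. This is summable, which proves the first limit almost surely.

The second bound is Prop.~\ref{prop:max} for $A=A_N/N^D$, $B=A_N$, $t=zN^2$ and $\varrho=1/(4D)$.
\end{proof}

\end{document}
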